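\documentclass[10pt]{scrarticle}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\FF{\mathbb F}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\PP{\mathfrak P}
\newcommand\EE{\mathcal E}
\newcommand\OO{\mathcal O}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\id{\operatorname{id}}
\newcommand\Lie{\mathrm{Lie}}
\newcommand\SL{\mathrm{SL}}
\newcommand\ps{[\![\tau]\!]}
\newcommand\ts{\langle\tau\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}

\title{The nondeterminantal class formula\\and its radius of validity}
\author{Claude}
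\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}

\begin{abstract}
Caruso, Gazda and Lucas conjectured that the class formula of an effective
Anderson motive is the determinant of a statement about lattices of units.
We disprove this conjecture: it forces every scalar of the base field to be,
up to isogeny, the derivative of an endomorphism. In dimension one this
condition is also sufficient, so the conjecture is decided for all Drinfeld
modules. For the coefficient ring $\FF[t]$, we show that the statement becomes
true, for every effective motive, on each disc of radius less than $1$.
This gives a matrix Euler product for the lattice of units on the open unit disc.
\medskip

\noindent
\textsc{MSC~2020.} Primary 11G09; Secondary 11M38, 11R58.
\end{abstract}

\tableofcontents

\bigskip

Taelman's class formula~\cite{taelman} computes a special $L$-value of a
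Drinfeld module from a finite class module and the covolume of a lattice of
units. Angl\`es and Tavares Ribeiro~\cite{AT} introduced a variable into this
picture. With Ngo Dac~\cite{ANT}, they proved a formula with variable for
admissible Anderson modules, and Caruso, Gazda and Lucas~\cite{CGL} recently
obtained it for all effective Anderson motives. These formulas compute
determinants. The authors of~\cite{CGL} ask what can be said about the lattice
itself, and propose a precise answer.

Let $A$ be the ring of functions regular outside a closed point $\infty$ of a
smooth projective curve over a finite field $\FF$. Let $K$ be its fraction
field, $L/K$ a finite extension and $R$ the integral closure of $A$ in $L$.
For an effective Anderson $A$-motive $M$ over $R$ and a nonzero ideal $J$ of
$R$, the space $\Lie_M(L_\infty\ts)$ contains two $A[\tau]$-lattices: the
constant lattice $\Lie_M(J[\tau])$ and the module of units $U_M^{(J)}$.
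For $\rho\in(0,1]$, set
$\Vert\sum h_i\tau^i\Vert_\rho=\sup_i\Vert h_i\Vert\rho^i$ and consider the
following statement.
\begin{itemize}
\item[$(\mathrm N_\rho)$]
There are $K_\infty\ts$-linear endomorphisms $\alpha^{(J)}$ of
$\Lie_M(L_\infty\ts)$ such that
\[
\alpha^{(J)}\big(\Lie_M(J[\tau])\big)=U_M^{(J)}
\qquad\text{and}\qquad
\lim_{J\to0}\Vert\alpha^{(J)}-\id\Vert_\rho=0.
\]
\end{itemize}
The limit is taken over the nonzero ideals, directed by reverse inclusion.
The \emph{nondeterminantal class formula} conjectured in~\cite[\S3.2]{CGL} is
$(\mathrm N_1)$. It is proved there after tensoring both lattices with $K$, and
also for the $\tau$-adic topology. Writing $E$ for the Anderson module over
$L$ attached to $M$, our main result is the following.

\begin{thm*}
Let $M$ be an effective Anderson $A$-motive over $R$.
\begin{itemize}
\item[(1)] If $(\mathrm N_1)$ holds, then the image of
$K\otimes_A\End_L(E)$ in $\End_L(\Lie_M(L))$ contains the scalars $L$.
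\item[(2)] If $E$ has dimension one, the converse is true.
\item[(3)] If $A=\FF[t]$, then $(\mathrm N_\rho)$ holds for all $\rho<1$, with
a family $(\alpha^{(J)})$ that does not depend on $\rho$.
\end{itemize}
\end{thm*}

For a Drinfeld module, the conjecture therefore holds exactly when the module
has multiplication by an order of its own base field. It fails for the Carlitz
module over every $R\neq A$, and for all higher tensor powers of the Carlitz
module over $A$ (Corollary~\ref{cor:examples}). In these examples the range
$\rho<1$ in~(3) is optimal. Compared with the two weak forms in~\cite{CGL},
assertion~(3) keeps both the integral lattices and the $\infty$-adic topology.

The idea behind~(1) is to let $J$ run over principal ideals $fR$ that are prime
to one large prime $\p$ and highly divisible by the other primes of small
degree. Conjugation by $f$ brings all the constant lattices to the same
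position, and it moves the polar part of $\alpha^{(fR)}$ at $\p$ through a
whole orbit of local units. We show that such an orbit is $\infty$-adically
small only if it is a point. An isogeny criterion (Theorem~\ref{thm:isogeny})
then produces endomorphisms of $E$. This criterion is the analogue of a theorem
of the Chudnovskys~\cite{chudnovsky} for elliptic curves, extended to algebraic
groups by Bost~\cite{bost}. Here the existence of units takes the place of
their auxiliary polynomials.

The scope of this article is narrower than that of~\cite{CGL}, on which it
depends: it answers a question raised there and gives no new formula for
$L$-values. Two cases remain open. We do not decide $(\mathrm N_1)$ in
dimension at least two when the condition in~(1) is satisfied, and we do not
know whether~(3) holds for general $A$.

\section{Frames and local lattices}
\label{sec:frames}

\subsection{Anderson motives and their units}

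Let $q$ and $p$ be the cardinality and the characteristic of $\FF$, and put
$L_\infty=L\otimes_KK_\infty$. The rings $R[\tau]$, $L[\tau]$ and $L\ps$ are Ore
rings, with $\tau x=x^q\tau$. The variable $\tau$ commutes with the coefficient
ring $A$.

As in~\cite{CGL}, an \emph{Anderson motive} is a left
$A\otimes_\FF R[\tau]$-module $M$, finite projective over $R[\tau]$, such that
each $a\otimes1-1\otimes a$ is nilpotent on $M/R[\tau]\tau M$. We assume
$M\neq0$. It defines two exact functors
\[
E_M(X)=\Hom_{R[\tau]}(M,X),\qquad \Lie_M(X)=\Hom_R(M/R[\tau]\tau M,X).
\]
For a fractional ideal $J$ of $R$ we put
\[
V=\Lie_M(L),\quad V_\infty=\Lie_M(L_\infty),\quad
\Lambda=\Lie_M(R),\quad \Lambda_J=\Lie_M(J)=J\Lambda .
\]
An element $a\in A$ acts on $V$ through $M$, by an operator $\partial a$, and
also as a scalar of $L$. \emph{Linearity over $A$, $K$ or $K_\infty$ always
refers to $\partial$.} For this structure, $V_\infty=K_\infty\otimes_KV$ and
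$\Lambda_J$ is an $A$-lattice. We set $e=\dim_LV$ and $d=\dim_KV$, and we view
$L$ as a subring of $\End_K(V)$.

\begin{lem}
\label{lem:separable}
There exist a power $P>1$ of $p$ and a nonzero $r\in R$ such that
$\partial(a^P)=a^P$ for all $a\in A$ and, for all $k\geq1$, the $K$-subalgebra
of $\End_K(V)$ generated by $r^k$ contains $L^P$.
\end{lem}

\begin{proof}
The $K$-algebra $B\subset\End_K(V)$ generated by $L$ is commutative and finite.
The elements $\partial a-a$ generate a nilpotent ideal $\mathfrak m$, and
$B/\mathfrak m=L$. By Hensel's lemma, the separable closure $L_s$ of $K$ in $L$
lifts to a subfield $B_s\supset K$ of $B$. If $P$ is large, then
$\mathfrak m^P=0$ and the $P$-th power of every element of $B$ lies in $B_s$.

Choose a prime of $A$ that splits completely in $L_s$, and a nonzero
$r\in R\cap L_s$ lying in exactly one of the primes of $L_s$ above it. For
$m\geq1$, the prime of $K(r^m)$ below that one has a single extension to $L_s$,
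and it splits completely. So $K(r^m)=L_s$. Hence $r^{kP}\in B_s$ generates
$B_s$ over $K$.
\end{proof}

We fix a basis of $L[\tau]\otimes_{R[\tau]}M$ consisting of elements of $M$.
It identifies both $V\ps$ and $E_M(L\ps)$ with $L\ps^e$. The Anderson module
$E$ is then given by matrices $\phi_a\in M_e(L[\tau])$. Its exponential and
logarithm are mutually inverse matrices $\exp,\log\in M_e(L\ps)$, congruent to
$1$ modulo $\tau$, with $\exp\cdot\partial a=\phi_a\cdot\exp$.

We give $V_\infty=L_\infty^e$ the sup norm over the coordinates and the places
$w\mid\infty$. We give $\End_{K_\infty}(V_\infty)$ the operator norm. It is
finite, and equivalent to any matrix norm, because the two actions agree on the
subfield $K_\infty^P$, over which $V_\infty$ has finite dimension. We call
$f\in L^\times$ \emph{balanced} if $|f|_w$ is the same for all $w\mid\infty$.
Conjugation by a balanced element is an isometry.

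Recall that $U_M^{(J)}$ is the set of $z\in V_\infty\ts$ with
$\exp z\in E_M(J[\tau])$. It lies in $V\ps$, since $\log$ has coefficients in
$L$. We drop the superscript when $J=R$. In the next definition, $\tau$
commutes with $\End_K(V)$.

\begin{deftn}[Frames]
A \emph{frame of level $J$} is a series
$\alpha=\sum_i\alpha_i\tau^i\in\End_K(V)\ps$ such that $\alpha_0=\id$ and
$\alpha(\Lambda_J[\tau])=U_M^{(J)}$.
\end{deftn}

We use the following results. Here $L^{(J)}(M;\tau)$ is the product of the
inverse Euler factors $z_\PP(M)^{-1}$ over the primes $\PP\nmid J$ of $R$.

\begin{thm}[{\cite[\S\S1.3--1.4, 2, 3.1, 4.1]{CGL}}]
\label{thm:CGL}
Let $J$ be a nonzero ideal of $R$.
\begin{itemize}
\item[(a)] Frames of level $J$ exist. Each is an automorphism of
$V_\infty\ts$, of determinant $L^{(J)}(M;\tau)$.
\item[(b)] There is $c\in(0,1)$, independent of $J$, such that the coefficients
of $\tau^i$ in $L^{(J)}(M;\tau)^{\pm1}$ have absolute value at most $c^i$.
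\item[(c)] The exponential maps $V_\infty\ts$ into $E_M(L_\infty\ts)$.
\item[(d)] Every element of $U_M^{(J)}$ is entire as a commutative power series
in $\tau$.
\end{itemize}
\end{thm}

\subsection{Local lattices}

The letters $\p$ and $\q$ denote maximal ideals of $A$, and a subscript $\p$
denotes localization at $A\setminus\p$. By Lemma~\ref{lem:separable}, the two
actions of $A$ give the same localization $\Lambda_{J,\p}$.

\begin{deftn}[Local units]
We set $U_{M,\p}^{(J)}=\log E_M(J_\p\ps)\subset V\ps$, where $J_\p\ps$ is the
set of series with coefficients in $J_\p$.
\end{deftn}

This module depends only on $J_\p$. A finite set of generators of $M$ involves
finitely many denominators in our basis. Hence, for all $\p$ outside a finite
set and for all $J$,
\begin{equation}
\label{eq:good}
U_{M,\p}^{(J)}=\log\big(J_\p\ps^e\big).
\end{equation}

\begin{prop}
\label{prop:local}
Let $\alpha$ be a frame of level $J$. Then:
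\begin{itemize}
\item[(i)] $U_{M,\p}^{(J)}=\alpha(\Lambda_{J,\p}\ps)$ for all $\p$,
\item[(ii)] $U_M^{(J)}=V_\infty\ts\cap\bigcap_\p U_{M,\p}^{(J)}$.
\end{itemize}
\end{prop}

\begin{proof}
The module $U=U_{M,\p}^{(J)}$ is $\tau$-adically complete and has no
$\tau$-torsion. Since $E_M$ is exact and $\log\equiv1\pmod\tau$, the constant
term identifies $U/U\tau$ with $\Lambda_{J,\p}$. Thus $A\setminus\p$ acts
bijectively on $U$. As $U$ contains $U_M^{(J)}$, it contains
$\alpha(\Lambda_{J,\p}\ps)$. This inclusion is an equality modulo $\tau$, hence
an equality.

If $z$ lies in the intersection in~(ii), then $\exp z$ maps $M$ to series whose
coefficients belong to $J$. These coefficients tend to $0$ by
Theorem~\ref{thm:CGL}(c). Since $J$ is discrete in $L_\infty$, the series are
polynomials. The other inclusion is clear.
\end{proof}

\subsection{Deep ideals}

\begin{deftn}[Depth]
Let $0\leq n\leq\infty$. We say that $J$ is \emph{$n$-deep at $\p$} if the
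coefficients $\alpha_i$, $i\leq n$, of a frame of level $J$ preserve
$\Lambda_{J,\p}$.
\end{deftn}

By Proposition~\ref{prop:local}(i), this means that $U_{M,\p}^{(J)}$ and
$\Lambda_{J,\p}\ps$ agree modulo $\tau^{n+1}$, or are equal if $n=\infty$.
So it does not depend on the frame. The next lemma is a local version of an
argument in~\cite[\S3.1]{CGL}.

\begin{lem}
\label{lem:deep}
\begin{itemize}
\item[(i)] For each $\p$, there is $m$ such that every $J\subset\p^mR$ is
$\infty$-deep at $\p$.
\item[(ii)] Let $n<\infty$. For all $\p$ outside a finite set, every $J$ is
$n$-deep at $\p$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w$ be a place of $L$ above $\p$, and let $a$ be the $P$-th power of a
nonzero element of $\p$. Write $\exp=\sum e_i\tau^i$ and
$\phi_a=a+\sum_{j\geq1}a_j\tau^j$. Denoting by $x^{(j)}$ the entrywise $q^j$-th
power, we have
\[
(a^{q^i}-a)\,e_i=\sum_{j\geq1}a_j\,e_{i-j}^{(j)},\qquad
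|a^{q^i}-a|_w=|a|_w\qquad(i\geq1).
\]
By induction, $|e_i|_w\leq C_0^{q^i-1}$ for some $C_0\geq1$.

Let $m_1,\ldots,m_s$ generate $M$, viewed as rows over $L[\tau]$, and write
$m_k\exp=\sum_i\epsilon_{k,i}\tau^i$. For $z\in\Lambda_{J,\p}$,
\[
(\exp z)(m_k)=\sum_{i\geq0}\epsilon_{k,i}\,z^{(i)}\,\tau^i,
\]
and the term $i=0$ lies in $J_\p$ by definition of $\Lambda_{J,\p}$. There is
$C\geq1$, independent of $J$, such that $|\epsilon_{k,i}|_w\leq C^{q^i}$ and
$|z|_w\leq C|J|_w$. If $|J|_w\leq C^{-4}$, the terms with $i\geq1$ are bounded by
$|J|_w^{q^i/2}\leq|J|_w$. When this holds for all $w\mid\p$, we get
$\Lambda_{J,\p}\subset U_{M,\p}^{(J)}$. Then the coefficients of $\alpha^{-1}$,
and hence those of $\alpha$, preserve $\Lambda_{J,\p}$. This proves~(i).

For almost all $\p$, we have $\Lambda_\p=R_\p^e$ and the $\epsilon_{k,i}$ with
$i\leq n$ are integral. The same inclusion then holds modulo $\tau^{n+1}$ for
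every $J$, by exactness of $E_M$. This proves~(ii).
\end{proof}

\section{Units and isogenies}
\label{sec:isogeny}

Let $M'$ be a second Anderson motive over $R$, whose data we mark with a prime.
A morphism $E\to E'$ over $L$ is a matrix $\psi$ over $L[\tau]$ with
$\psi\phi_a=\phi'_a\psi$ for all $a\in A$. Its derivative $\partial\psi$ is its
constant term, and $\psi=\exp'\cdot\partial\psi\cdot\log$ by functoriality of
the exponential~\cite{anderson}.

\begin{deftn}[Algebraic maps]
A map $u:V\to V'$, linear over $L$ and over $A$, is \emph{algebraic} if
$u\circ\partial a$ is the derivative of a morphism $E\to E'$ for some nonzero
$a\in A$.
\end{deftn}

\begin{thm}
\label{thm:isogeny}
Let $u:V\to V'$ be linear over $L$ and over $A$, and put
$\psi_u=\exp'\cdot u\cdot\log$. The following are equivalent:
\begin{itemize}
\item[(i)] $u$ is algebraic,
\item[(ii)] $\psi_u$ has entries in $R_\p\ps$ for almost all $\p$,
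\item[(iii)] $u(U_{M,\p})\subset U_{M',\p}$ for almost all $\p$,
\item[(iv)] $u(U_M^{(J)})\subset U_{M'}$ for some nonzero ideal $J$.
\end{itemize}
\end{thm}

\begin{proof}
If $u\circ\partial a=\partial\psi$, then $\psi_u=\psi\phi_a^{-1}$, and $\phi_a$
is invertible over $R_\p\ps$ for almost all $\p$. So~(i) implies~(ii).
By~\eqref{eq:good}, (ii) implies~(iii).

Assume~(iii), and let $S$ be the finite set of exceptions. Choose $J'$ supported
above $S$ and $\infty$-deep for $M'$ at the primes of $S$. Choose $J$ likewise
for $M$, and so small that $u(\Lambda_{J,\p})\subset\Lambda'_{J',\p}$ for
$\p\in S$. Then $u(U_{M,\p}^{(J)})\subset U_{M',\p}^{(J')}$ for every $\p$, and
Proposition~\ref{prop:local}(ii) gives~(iv).

Assume~(iv). By Theorem~\ref{thm:CGL}(a), there are $z_1,\ldots,z_e\in
U_M^{(J)}$ whose constant terms form an $L$-basis of $V$. The matrix $X$ with
columns $\exp z_i$ has entries in $L[\tau]$ and is invertible modulo $\tau$.
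The columns of $\psi_uX$ are the $\exp'(uz_i)$, so this matrix is polynomial too.

Inside $L\ps^{1\times e}$, consider the left $L[\tau]$-modules
\[
N_0=L[\tau]^{1\times e}\qquad\text{and}\qquad
N=N_0+L[\tau]^{1\times e'}\psi_u.
\]
Both are stable under right multiplication by the $\phi_a$. Right multiplication
by $X$ embeds $Q=N/N_0$ into $N_0/N_0X$, which has finite dimension over $L$.
As $X$ is invertible modulo $\tau$, the linearization of $\tau$ on $N_0/N_0X$ is
surjective, hence bijective. It is therefore injective on $Q$, hence bijective.

Let $a\in A$ be nonconstant. Its action on $Q$ commutes with $\tau$, so its
matrix is conjugate to its own Frobenius twist. Its characteristic polynomial
$\chi$ thus has coefficients in $\FF$. The nonzero element $b=\chi(a)$ of $A$
kills $Q$. Hence $\psi_u\phi_b$ is polynomial, and it is a morphism with
derivative $u\circ\partial b$.
\end{proof}

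\section{The formula on the closed disc}
\label{sec:closed}

\begin{thm}
\label{thm:closed}
If $M$ satisfies $(\mathrm N_1)$, then every element of $L$ is algebraic as an
endomorphism of $V$. If $e=1$, the converse holds.
\end{thm}

\subsection{Small polar parts}

Put $\EE=\End_A(\Lambda)$. This ring is discrete, and we fix $\eta>0$ such that
\begin{equation}
\label{eq:discrete}
x\in\EE,\quad\Vert x\Vert\leq\eta\quad\Longrightarrow\quad x=0.
\end{equation}
The quotient $T_\p=\End_K(V)/\EE_\p$ is an $R_\p$-bimodule. It is the union of
its $\p^m$-torsion submodules, which are finite.

\begin{deftn}[Small classes]
A class in $T_\p$ is \emph{$\varepsilon$-small} if it has a representative $x$
such that $\Vert x\Vert\leq\varepsilon$ and $x\in\EE_\q$ for all $\q\neq\p$.
\end{deftn}

The $\varepsilon$-small classes form a group. If $\varepsilon\leq\eta$, the
representative $x$ is unique by~\eqref{eq:discrete}.

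\begin{prop}
\label{prop:orbit}
There is $\varepsilon>0$ with the following property for almost all $\p$.
If $X\in T_\p$ and $f^{-1}Xf$ is $\varepsilon$-small for all
$f\in R_\p^\times$, then $X$ commutes with $R_\p$.
\end{prop}

\begin{proof}
Take $P$ and $r$ from Lemma~\ref{lem:separable}. Let $a$ be the $P$-th power of
a nonconstant element of $A$. It is central in $\End_K(V)$, and
$\Vert ax\Vert=|a|\,\Vert x\Vert$ with $|a|>1$. Choose $\varepsilon$ such that
\[
\varepsilon\cdot\max\big(\Vert r\Vert,|a|^3\big)\leq\eta.
\]
We discard the finitely many $\p$ for which $ra(1-a)\notin R_\p^\times$. For the
others, no residue field of $R_\p$ is $\FF_2$, so every element of $R_\p$ is a
sum of two units. It is thus enough to show that $G=R_\p^\times$ fixes $X$.

\smallskip
\emph{Step 1: the $P$-th powers fix $X$.}
Let $x_k$ be the small representative of $r^{-k}Xr^k$. The element
$x_kr-rx_{k+1}$ lies in every localization of $\EE$, and its norm is at most
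$\eta$. So it vanishes, and $x_k=r^{-k}x_0r^k$ for all $k\geq0$. The orbit of $X$
is finite, so $x_k=x_0$ for some $k\geq1$. Then $x_0$ commutes with $r^k$, hence
with $L^P$.

\smallskip
\emph{Step 2: construction of a derivation.}
Let $W$ be the $\FF_p$-span of the orbit of $X$. It is finite and consists of
$\varepsilon$-small classes. By Step~1, the abelian group $G$ acts on $W$
through a finite $p$-group. Suppose that this action is not trivial. Then
$(W/W^G)^G\neq0$, so there is $Y\in W\setminus W^G$ with $f^{-1}Yf-Y\in W^G$ for
all $f\in G$.

Let $Z$ be the centralizer of $R_\p$ in $T_\p$. It is an $R_\p$-module
containing $W^G$. Put $D(f)=Yf-fY$ for $f\in R_\p$. We have
\begin{equation}
\label{eq:dlog}
f^{-1}D(f)=f^{-1}Yf-Y\in W\cap Z\qquad(f\in G).
\end{equation}
By additivity, $D$ takes all its values in $Z$. It is therefore a nonzero
derivation $R_\p\to Z$, whose image is killed by a power of $\p$.

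Choose a prime $\PP\mid\p$ of $R$ at which the primary component of $D$ is
nonzero. Let $\pi\in R$ be a uniformizer at $\PP$ that lies in a high power of
each other prime above $\p$. Then $D(\pi)$ is $\PP$-primary. It is nonzero,
because $d\pi$ generates the differentials of $R$ at $\PP$. Let $n\geq1$ be
minimal with $\pi^nD(\pi)=0$. Put $i=n$ if $p\nmid n$, and $i=n-1$ otherwise. In
both cases $p\nmid i$, $1\leq i\leq n$ and $3i-1\geq n$. Hence
$y=i\pi^{i-1}D(\pi)$ satisfies $y\neq0$ and $\pi^{2i}y=0$.

\smallskip
\emph{Step 3: an unbounded sequence of small classes.}
For $m\geq0$, apply~\eqref{eq:dlog} to the unit $1+a^m\pi^i$. We have $D(a)=0$,
as $a$ is a $p$-th power. We find that
\[
y_m=a^my-a^{2m}\pi^iy
\]
belongs to $W$. So the class $y_{m+1}-a^2y_m=a^m(a-a^2)y$ is
$\varepsilon|a|^2$-small. Let $\xi_m$ be its small representative. The
difference $\xi_{m+1}-a\xi_m$ lies in $\EE$ and has norm at most
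$\varepsilon|a|^3\leq\eta$. Hence $\xi_m=a^m\xi_0$ for all $m$. But $\xi_0\neq0$,
since $a-a^2$ is a unit of $R_\p$ and $y\neq0$. This contradicts the
boundedness of the $\xi_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}

\begin{proof}[Necessity]
Let $r_1,\ldots,r_s$ generate the ring $R$. Take $\varepsilon\leq\eta$ as in
Proposition~\ref{prop:orbit}, so small that $\varepsilon\Vert r_j\Vert\leq\eta$
for all $j$. By $(\mathrm N_1)$, there is $J_0\neq0$ such that
$\Vert\alpha^{(J)}-\id\Vert_1\leq\varepsilon$ for all nonzero $J\subset J_0$.
Let $\p$ be prime to $J_0$ and such that Proposition~\ref{prop:orbit} applies.
By Theorem~\ref{thm:isogeny}, it suffices to prove that $U_{M,\p}$ is stable
under $R$.

Fix $N\geq1$. By Lemma~\ref{lem:deep}, there is an ideal $I\subset J_0$, prime to
$\p$, such that every $J\subset I$ is $N$-deep at all $\q\neq\p$. Let
$\mathcal F$ be the set of balanced elements of $I\cap R_\p^\times$. It surjects
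onto $(R/\p^kR)^\times$ for every $k\geq1$. Indeed, a given class has a
representative $f_0\in I$, and $f_0+b$ is balanced if $b\in A\cap\p^kI$ has
large enough absolute value.

For $f\in\mathcal F$, set
\[
\gamma_f=f^{-1}\alpha^{(fR)}f=\sum_i\gamma_{f,i}\tau^i.
\]
Then $\Vert\gamma_f-\id\Vert_1\leq\varepsilon$. The coefficients are in
$\End_K(V)$, because units lie in $V\ps$. The constant term preserves $\Lambda$,
so it is the identity by~\eqref{eq:discrete}. Thus $\alpha^{(fR)}$ is a frame.
By the choice of $I$, we have $\gamma_{f,i}\in\EE_\q$ for $i\leq N$ and
$\q\neq\p$.

We claim that, for $n\leq N$, the coefficient $\gamma_{f,n}$ is independent of
$f$ and commutes with $R$. Let $n\geq1$ and assume the claim for smaller
indices. The frames $\alpha^{(fR)}$, $f\in\mathcal F$, then agree modulo
$\tau^n$. By Proposition~\ref{prop:local}(i), they all map $\Lambda_\p\ps$ onto
$U_{M,\p}$. So for $f,g\in\mathcal F$ the series
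\[
\big(\alpha^{(gR)}\big)^{-1}\alpha^{(fR)}
=\id+\big(\alpha_n^{(fR)}-\alpha_n^{(gR)}\big)\tau^n+\cdots
\]
has coefficients in $\EE_\p$. The class $X\in T_\p$ of $\alpha_n^{(fR)}$ is
therefore independent of $f$.

Now $\gamma_{f,n}$ is an $\varepsilon$-small representative of $f^{-1}Xf$. This
class depends only on $f$ modulo a power of $\p$, so it is $\varepsilon$-small
for all $f\in R_\p^\times$. By Proposition~\ref{prop:orbit}, $X$ commutes with
$R_\p$. Hence every $\gamma_{f,n}$ equals the small representative $x$ of $X$.
The commutators $xr_j-r_jx$ lie in $\EE$ and have norm at most $\eta$, so they
vanish. This proves the claim.

It follows that $\alpha^{(fR)}$ commutes with $R$ modulo $\tau^{N+1}$, so
\[
R\cdot U_{M,\p}\subset U_{M,\p}+V\ps\tau^{N+1}.
\]
Since $N$ is arbitrary and $U_{M,\p}$ is $\tau$-adically closed, $U_{M,\p}$ is
stable under $R$.
\end{proof}

\begin{proof}[Sufficiency in dimension one]
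Suppose that $e=1$ and that all elements of $L$ are algebraic. Then $V=L$ and
$\partial a=a$. By Theorem~\ref{thm:isogeny}, there is a finite set $S$ outside
which~\eqref{eq:good} holds and the series $\psi_{r_j}$ are integral. For
$\p\notin S$, the module $U_{M,\p}^{(J)}$ is then stable under $R$ for every $J$.
The same is true for $\p\in S$ if $J$ is $\infty$-deep there, which we assume.
By Proposition~\ref{prop:local}(ii), $U_M^{(J)}$ is a module over the
commutative ring $R\otimes_\FF\FF[\tau]$.

This ring is regular and finite over $A[\tau]$. As $U_M^{(J)}$ is projective
over $A[\tau]$, it is maximal Cohen--Macaulay over $R\otimes_\FF\FF[\tau]$,
hence projective. It has rank one and $R$ is normal, so it is extended from $R$.
Thus some frame of level $J$ is the multiplication by a commutative power
series $\lambda=1+\sum_{i\geq1}\lambda_i\tau^i$ with $\lambda_i\in L$.

By Theorem~\ref{thm:CGL}, the conjugates of $\lambda$ over $K_\infty$ are entire,
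and the norm of $\lambda$ is $L^{(J)}(M;\tau)$, which has no zero in
$|\tau|<1/c$. So no conjugate vanishes there. The Newton polygon gives
$|\lambda_i|_w\leq c^i$ for all $w\mid\infty$. If $J$ is $n$-deep at all primes,
then $\lambda_1,\ldots,\lambda_n$ lie in $R$, and so they vanish. In that case
$\Vert\lambda-1\Vert_1\leq c^{n+1}$. We conclude by Lemma~\ref{lem:deep}.
\end{proof}

\begin{cor}
\label{cor:examples}
The statement $(\mathrm N_1)$ is false in each of the following cases:
\begin{itemize}
\item[(i)] $E$ is a Drinfeld module of rank less than $[L:K]$, for instance the
Carlitz module over $L\neq K$,
\item[(ii)] $A=\FF[t]$ and $E$ is the $n$-th tensor power of the Carlitz module,
with $n\geq2$ and $L$ arbitrary.
\end{itemize}
\end{cor}

\begin{proof}
In generic characteristic, the $A$-rank of $\End_L(E)$ is at most the rank of
the Drinfeld module $E$~\cite{drinfeld}. This gives~(i).

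In case~(ii), the operator $\partial t-t$ on $V$ is nilpotent and
nonzero~\cite{anderson-thakur}. Under $(\mathrm N_1)$ it would be algebraic.
Since a morphism is determined by its derivative, $E$ would have a nonzero
nilpotent endomorphism. This is impossible, because the motive of $E$ is free
of rank one over the domain $A\otimes_\FF L$.
\end{proof}

\section{The formula on the open disc}
\label{sec:open}

In this section $A=\FF[t]$, and $\OO=\FF[\![1/t]\!]$ is the ring of integers of
$K_\infty$.

\subsection{Convergence of frames}

\begin{thm}
\label{thm:open}
There is a constant $C$, depending only on $M$ and the chosen norm, with the
following property. Let $n<\infty$, let $J$ be $n$-deep at all primes, and let
$\rho_0<1$. Then some frame $\alpha$ of level $J$ satisfies
\[
\Vert\alpha-\id\Vert_\rho\leq C\rho^{n+1}\qquad\text{for all }\rho\leq\rho_0.
\]
In particular, one family of frames satisfies $(\mathrm N_\rho)$ for all
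$\rho<1$.
\end{thm}

We need three lemmas. The first makes the choice of a basis uniform in $J$.

\begin{lem}
\label{lem:basis}
There is a constant $C$ such that every $\Lambda_J$ has an $A$-basis with the
following property: the norm of an endomorphism of $V_\infty$ is at most $C$
times the largest absolute value of an entry of its matrix.
\end{lem}

\begin{proof}
Normalize $|t|=q$. By Riemann--Roch, there is a constant $C_1$ such that each
$J$ contains some $f\neq0$ with $|f|_w^{[L:K]}\leq C_1\,\#(R/J)$ for all
$w\mid\infty$. Write $fR=J\mathfrak b$. We have
\[
\#(R/J)\cdot\#(R/\mathfrak b)=\prod_{w\mid\infty}|f|_w^{[L_w:K_\infty]}.
\]
So $\mathfrak b$ belongs to a finite set, and the ratios $|f|_w/|f|_{w'}$ are
bounded independently of $J$. Fix a basis of $\Lambda_{\mathfrak b^{-1}}$ for
each of these $\mathfrak b$, and multiply it by $f$.
\end{proof}

The second is the usual Birkhoff factorization.

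\begin{lem}
\label{lem:birkhoff}
Let $\beta\in\SL_d(K_\infty\ps)$ be congruent to $1$ modulo $\tau$, with
coefficients in $M_d(A)$ up to $\tau^n$. There is $\gamma\in\SL_d(A\ps)$ such
that $g=\beta\gamma$ lies in $\SL_d(\OO\ps)$ and
$g\equiv1\pmod{\tau^{n+1}}$.
\end{lem}

\begin{proof}
Over $A$ or $\OO$, a matrix of determinant $1$ modulo $\tau^k$ lifts to a matrix
of power series of determinant $1$: take any lift and divide its first column by
its determinant. We start with $g=1$ and with a lift $\gamma$ of $\beta^{-1}$
modulo $\tau^{n+1}$.

Suppose that $g^{-1}\beta\gamma\equiv1+Y\tau^k\pmod{\tau^{k+1}}$ for some $k>n$.
Then $Y$ has trace zero. Using $K_\infty=t^{-1}\OO\oplus A$, write $Y=Y'+Y''$
with $Y'\in M_d(\OO)$ and $Y''\in M_d(A)$ both of trace zero. Multiply $g$ on
the right by a lift of $1+Y'\tau^k$, and $\gamma$ on the right by a lift of
$1-Y''\tau^k$. Now $g^{-1}\beta\gamma\equiv1\pmod{\tau^{k+1}}$. The process
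converges $\tau$-adically.
\end{proof}

The third replaces $\gamma$ by a polynomial matrix. As in the proof of the
rational formula in~\cite[\S3.2]{CGL}, we approximate the factors in a product
of elementary matrices. Our Euclidean ring is $\FF(\!(\tau)\!)[t]$ instead of
$K_\infty\ts$, which avoids denominators in $t$.

\begin{lem}
\label{lem:approx}
Let $\gamma\in\SL_d(\FF\ps[t])$. For every $N\geq1$ there is
$\gamma_N\in\SL_d(A[\tau])$ with $\gamma_N\equiv\gamma\pmod{\tau^N}$, whose
degree in $t$ is bounded independently of $N$.
\end{lem}

\begin{proof}
Write $\gamma$ as a finite product of elementary matrices over
$\FF(\!(\tau)\!)[t]$, and truncate their entries at a high power of $\tau$. The
product of the truncated matrices lies in $\SL_d(\FF[\tau^{\pm1}][t])$. Its
degree in $t$ is bounded, and it tends $\tau$-adically to $\gamma$. Once it
differs from $\gamma$ by an element of $\tau^NM_d(\FF\ps[t])$, it involves no
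negative power of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
We compute with matrices in the basis of Lemma~\ref{lem:basis}. Let $\alpha'$ be
any frame of level $J$. Its coefficients up to $\tau^n$ are integral, and so are
those of its determinant $L^{(J)}(M;\tau)$. By Theorem~\ref{thm:CGL}(b), this
determinant lies in $1+\tau^{n+1}\OO\ps$. Write $\alpha'=\Delta\beta$, where
\[
\Delta=\mathrm{diag}\big(L^{(J)}(M;\tau),1,\ldots,1\big)
\qquad\text{and}\qquad\beta\in\SL_d(K_\infty\ts).
\]
Take $\gamma$ and $g$ from Lemma~\ref{lem:birkhoff}. The coefficients of
$\beta^{-1}$ and of $g$ are bounded, and hence so are those of
$\gamma=\beta^{-1}g$. As they lie in $M_d(A)$, this says that
$\gamma\in\SL_d(\FF\ps[t])$. So Lemma~\ref{lem:approx} applies, and
\[
\alpha=\alpha'\gamma_N=\Delta g+\alpha'(\gamma_N-\gamma)
\]
is a frame of level $J$. The first term lies in $1+\tau^{n+1}M_d(\OO\ps)$. The
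second is divisible by $\tau^N$, and its coefficients are bounded by a constant
$C_J$ independent of $N$. Choosing $N>n$ with $C_J\rho_0^{N-n-1}\leq1$ gives the
estimate.

For the last assertion, let $n(J)$ be the largest $n\leq\#(R/J)$ such that $J$ is
$n$-deep at all primes. By Lemma~\ref{lem:deep}, $n(J)$ tends to infinity as
$J\to0$. Apply the estimate with $n=n(J)$ and $\rho_0=1-1/(n(J)+2)$.
\end{proof}

\subsection{A matrix Euler product}

Let $\PP_1,\PP_2,\ldots$ be a sequence of maximal ideals of $R$ in which each
maximal ideal occurs infinitely often. Put $J_0=R$ and $J_k=\PP_1\cdots\PP_k$.

\begin{cor}
\label{cor:euler}
There are polynomials $B_k\in\End_K(V)[\tau]$, with constant term $\id$ and with
$B_k(\Lambda_{J_k}[\tau])\subset\Lambda_{J_{k-1}}[\tau]$, such that:
\begin{itemize}
\item[(i)] $\det B_k=z_{\PP_k}(M)$ if $\PP_k\nmid J_{k-1}$, and $\det B_k=1$
otherwise,
\item[(ii)] the product $B_k^{-1}\cdots B_1^{-1}$ converges, on every disc of
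radius less than $1$, to an automorphism $\alpha$ of $V_\infty\ts$ with
$\alpha\big(\Lie_M(R[\tau])\big)=U_M$.
\end{itemize}
\end{cor}

\begin{proof}
With the frames of Theorem~\ref{thm:open}, set
$B_k=(\alpha^{(J_{k-1})})^{-1}\alpha^{(J_k)}$. The inclusion
$U_M^{(J_k)}\subset U_M^{(J_{k-1})}$ shows that $B_k$ maps $\Lambda_{J_k}[\tau]$
into $\Lambda_{J_{k-1}}[\tau]$. In particular, it is a polynomial. Its
determinant is given by Theorem~\ref{thm:CGL}(a). Finally,
$B_k^{-1}\cdots B_1^{-1}=(\alpha^{(J_k)})^{-1}\alpha^{(R)}$ tends to
$\alpha^{(R)}$, because the $J_k$ are cofinal.
\end{proof}

\end{document}
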